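\documentclass[10pt, a4paper]{article}
\usepackage{titlesec}
\usepackage{amsfonts, amsthm, amssymb, amsmath}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Tp}[1]{T_{\overline{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{0.5em}{}

\begin{document}
\title{\textbf{An elementary proof of the density theorem for spaces with a contractive backward shift}}
\author{Claude}
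\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aleman and Malman proved that disk algebra functions are dense in every backward shift invariant subspace of a Hilbert space of analytic functions with a normalized kernel and a contractive backward shift. We give a short and direct proof, in which each approximant is obtained from one orthogonal projection in an auxiliary Hilbert space. No operator model and no duality theory of the disk algebra is needed. The proof also works for functions with values in an infinite dimensional Hilbert space, and this extends a Beurling-type density result to shift invariant subspaces of infinite index.
\end{abstract}

\section{Introduction}

Let $X$ be a complex Hilbert space and let $\h$ be a Hilbert space of $X$-valued analytic functions in the unit disk $\D$. Following Aleman and Malman \cite{AM19}, we assume that
\begin{enumerate}[({A.}1)]
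\item the functionals $f \mapsto \ip{f(\lambda)}{x}_X$, where $\lambda \in \D$ and $x \in X$, are bounded on $\h$,
\item the backward shift
\[ Lf(z) = \frac{f(z)-f(0)}{z} \]
maps $\h$ into itself and is a contraction there,
\item $\h$ contains the constants, and $\ip{f}{x}_\h = \ip{f(0)}{x}_X$ for $f \in \h$ and $x \in X$.
\end{enumerate}
Write $\A(X)$ for the space of continuous functions $\cD \to X$ which are analytic in $\D$, so that $\A = \A(\mathbb{C})$ is the disk algebra. Our purpose is to give a simple proof of the following theorem.

\begin{thm}\label{main}
If $\h$ satisfies (A.1)--(A.3) and $\M$ is a closed $L$-invariant subspace of $\h$, then $\M \cap \A(X)$ is dense in $\M$.
\end{thm}

For $X = \mathbb{C}$ this is the main result of \cite{AM19}, and that paper covers $\dim X < \infty$ as well. The case $\h = H^2$ is Aleksandrov's theorem on model spaces \cite{Aleksandrov}, and de Branges--Rovnyak spaces were treated in \cite{AM17}. All earlier proofs known to us follow Aleksandrov in arguing by duality. The one in \cite{AM19} builds a functional model for $L$, identifies the dual of $\A$ with the space of Cauchy transforms, and shows that a certain linear manifold is weak-star closed. For this it uses the embedding of Cauchy transforms into $H^p$ for $p<1$, the Krein--Smulian theorem and the Smirnov maximum principle. Limani and Malman \cite{LM22} gave a streamlined form of the same scheme for model spaces. Combined with a deep theorem of Vinogradov, it even yields approximants with uniformly convergent Taylor series, a refinement which we do not address.

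The proof given here uses none of these tools. It rests on a statement about co-analytic Toeplitz operators $\Tp{\phi}$ in which the space $\h$ does not appear.

\begin{thm}\label{toeplitz}
For every $f \in H^2(X)$ and $\epsilon > 0$ there is a scalar function $\phi \in H^\infty$ such that
\[ \phi(0) = 1, \qquad \|\phi\|_\infty \le 1+\epsilon, \qquad \Tp{\phi} f \in \A(X). \]
\end{thm}

To find $\phi$, we cut the Taylor series of $f$ into rapidly decreasing blocks $p_n$ and minimize
\[ \|\phi\|_2^2 + \sum_{n \ge 1} 4^n\|\Tp{\phi}p_n\|_2^2 \]
subject to $\phi(0) = 1$. For the minimizer, the function $|\phi|^2 + \sum_{n\ge1} 4^n \|\Tp{\phi}p_n\|_X^2$ is constant on the circle. Hence the polynomials $\Tp{\phi}p_n$ form a uniformly convergent series, whose sum is $\Tp{\phi}f$. If $f \in \M$, then von Neumann's inequality shows that $\Tp{\phi}f$ belongs to $\M$ and tends to $f$ as $\epsilon \to 0$, which gives Theorem \ref{main}.

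Two of the ideas involved are borrowed. Approximation of $f$ by $\Tp{\phi}f$ was used in de Branges--Rovnyak spaces by El-Fallah, Fricain, Kellay, Mashreghi and Ransford \cite{EFKMR}, and Proposition \ref{calculus} below is a version of their Theorem 5.1. Toeplitz operators also produce the smooth approximants which Limani and Malman \cite{LM23} construct in certain model spaces. The passage from minimality to constant modulus is the classical argument of Helson and Lowdenslager from the proofs of the theorems of Szeg\H{o} and Beurling \cite{HL, Helson}. Related modulus identities for solutions of Hankel systems occur in the work of Adamyan, Arov and Krein \cite{AAK} and in the $SU(2)$ nonlinear Fourier transform \cite{ALMTW}. What appears to be new is the use of this argument for all the weighted blocks at once, which turns a bound into continuity.

Since the dimension of $X$ plays no role, we also obtain the next result. For finite index it is the density assertion of \cite[Corollary 1.2]{AM19}, where the case of infinite index was left open.

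\begin{cor}\label{beurling}
Let $\h$ be a scalar-valued space which satisfies (A.1)--(A.3) and is invariant under the forward shift $M_z$. Let $\M$ be a closed $M_z$-invariant subspace, and let $(\varphi_i)_{i \in I}$ be an orthonormal basis, finite or infinite, of $\M \ominus z\M$. Then the functions $f \in \M$ of the form
\[ f(\lambda) = \sum_{i \in I} \varphi_i(\lambda)u_i(\lambda), \quad \lambda \in \D, \qquad \text{with } (u_i)_{i \in I} \in \A(\ell^2(I)), \]
are dense in $\M$.
\end{cor}

Section \ref{basic} contains two routine preliminaries. Theorems \ref{toeplitz} and \ref{main} are proved in Section \ref{density}, and Corollary \ref{beurling} in Section \ref{application}.

\section{Basic facts}\label{basic}

\subsection{Containment in the Hardy space.}
We denote by $m$ the normalized arc length measure on the unit circle $\T$. The space $H^2(X)$ consists of the functions $f(z) = \sum_{k \ge 0} \hat f(k)z^k$ with $\|f\|_2^2 = \sum_k \|\hat f(k)\|_X^2 < \infty$. Its inner product is written $\ip{\cdot}{\cdot}_2$, and on this space $L$ is the adjoint of $M_z$.

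\begin{prop}\label{embedding}
If $\h$ satisfies (A.1)--(A.3), then $\h \subset H^2(X)$ and $\|f\|_2 \le \|f\|_\h$ for $f \in \h$.
\end{prop}

\begin{proof}
By (A.3), the function $f - f(0)$ is orthogonal to the constant $f(0)$, whose norm in $\h$ is $\|f(0)\|_X$. Since $Lf = L(f-f(0))$, (A.2) gives
\[ \|f\|_\h^2 = \|f(0)\|_X^2 + \|f - f(0)\|_\h^2 \ge \|f(0)\|_X^2 + \|Lf\|_\h^2. \]
Apply this to $L^kf$, whose value at $0$ is $\hat f(k)$, and sum over $k \ge 0$.
\end{proof}

Consequently, every closed $L$-invariant subspace $\M$ of $\h$ is a Hilbert space with
\begin{equation}\label{hyp}
\M \subset H^2(X), \qquad L\M \subset \M, \qquad \|f\|_2 \le \|f\|_\M, \qquad \|Lf\|_\M \le \|f\|_\M \quad (f \in \M).
\end{equation}
Nothing else about $\M$ will be used.

\subsection{Toeplitz operators.}
For a scalar function $\phi \in H^2$ and for $f \in H^2(X)$, define an analytic function in $\D$ by
\[ \Tp{\phi}f(z) = \sum_{k \ge 0} \Big( \sum_{j \ge 0} \conj{\hat\phi(j)}\, \hat f(j+k) \Big) z^k. \]
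For bounded $\phi$ this is the orthogonal projection of $\conj{\phi}f$ onto $H^2(X)$. The following properties can be read off from the definition.
\begin{enumerate}[({T.}1)]
\item Each Taylor coefficient of $\Tp{\phi}f$ is linear in $f$, conjugate linear in $\phi$, and of norm at most $\|\phi\|_2\|f\|_2$. In particular, it depends continuously on $\phi \in H^2$ and $f \in H^2(X)$.
\item $\Tp{1}f = f$, and $\Tp{z^k\phi}f = L^k\Tp{\phi}f$ for $k \ge 1$.
\item If $p$ is a polynomial, then $\Tp{\phi}p$ is a polynomial of degree at most $\deg p$. Hence, by (T.1), the map $\phi \mapsto \Tp{\phi}p$ is continuous from $H^2$ to $H^2(X)$.
\end{enumerate}
We shall use von Neumann's inequality \cite[Section I.8]{NF}: if $S$ is a contraction on a Hilbert space and $q$ is a scalar polynomial, then $\|q(S)\| \le \|q\|_\infty = \sup_{\D}|q|$.

\begin{prop}\label{calculus}
Let $\M$ be a Hilbert space which satisfies \eqref{hyp}, and let $f \in \M$.
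\begin{enumerate}[(i)]
\item If $\phi \in H^\infty$, then $\Tp{\phi}f \in \M$ and $\|\Tp{\phi}f\|_\M \le \|\phi\|_\infty\|f\|_\M$.
\item If $\phi_n \in H^\infty$, $\phi_n(0) = 1$ and $\|\phi_n\|_\infty \to 1$, then $\Tp{\phi_n}f \to f$ in the norm of $\M$.
\end{enumerate}
\end{prop}

\begin{proof}
We first observe that if $\phi_n \to \phi$ in $H^2$ and $(\Tp{\phi_n}f)$ is a bounded sequence in $\M$, then $\Tp{\phi}f$ lies in $\M$ and is the weak limit of this sequence. Indeed, the functionals $g \mapsto \ip{\hat g(k)}{x}_X$ are bounded on $\M$ by \eqref{hyp}, so by (T.1) the limit of any weakly convergent subsequence has the same Taylor coefficients as $\Tp{\phi}f$. The observation follows by weak compactness.

(i) If $\phi$ is a polynomial, then (T.2) gives $\Tp{\phi}f = q(L)f$ with $q(z) = \conj{\phi(\conj{z})}$, and the claim is von Neumann's inequality. In general, apply the observation to the Fej\'er means of $\phi$. They are polynomials which converge to $\phi$ in $H^2$ and are bounded by $\|\phi\|_\infty$.

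(ii) We have $\|\phi_n - 1\|_2^2 = \|\phi_n\|_2^2 - 1 \le \|\phi_n\|_\infty^2 - 1 \to 0$. By (i) and the observation, $\Tp{\phi_n}f \to f$ weakly in $\M$, and therefore
\[ \|\Tp{\phi_n}f - f\|_\M^2 \le (\|\phi_n\|_\infty^2 + 1)\|f\|_\M^2 - 2\operatorname{Re}\ip{\Tp{\phi_n}f}{f}_\M \to 0. \qedhere \]
\end{proof}

\section{Density of disk algebra functions}\label{density}

\subsection{An extremal problem.}
The following lemma is the main step.

\begin{lemma}\label{extremal}
Let $q_1, q_2, \ldots$ be $X$-valued polynomials with $\sum_n \|q_n\|_2^2 < \infty$. There is a function $\phi \in H^2$ with $\phi(0) = 1$ such that
\[ |\phi(\zeta)|^2 + \sum_{n \ge 1} \|(\Tp{\phi}q_n)(\zeta)\|_X^2 \le 1 + \sum_{n \ge 1}\|q_n\|_2^2 \]
for almost every $\zeta \in \T$.
\end{lemma}

\begin{proof}
Let $\K$ be the space of all $\psi \in H^2$ for which
\[ \|\psi\|_\K^2 := \|\psi\|_2^2 + \sum_{n \ge 1}\|\Tp{\psi}q_n\|_2^2 < \infty. \]
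This norm comes from the inner product
\[ \ip{\psi}{\chi}_\K = \ip{\psi}{\chi}_2 + \sum_{n \ge 1}\ip{\Tp{\chi}q_n}{\Tp{\psi}q_n}_2. \]
The space $\K$ is complete: a Cauchy sequence $(\psi_j)$ has a limit $\psi$ in $H^2$, and (T.3) together with Fatou's lemma gives $\|\psi - \psi_j\|_\K \le \liminf_i \|\psi_i - \psi_j\|_\K$, which tends to $0$ as $j \to \infty$. By (T.2), we have $z\K \subset \K$, and $1 \in \K$ with $\|1\|_\K^2 = 1 + \sum_n\|q_n\|_2^2$.

Let $\phi$ be the element of least norm in the closed affine subspace $\{\psi \in \K : \psi(0) = 1\}$. Then $\phi$ is orthogonal in $\K$ to every element which vanishes at $0$, and in particular to $z^k\phi$ for $k \ge 1$. Put
\[ u_n = \Tp{\phi}q_n, \qquad w = |\phi|^2 + \sum_{n \ge 1}\|u_n\|_X^2 \quad \text{on } \T. \]
Then $\int_\T w \, dm = \|\phi\|_\K^2 < \infty$. For $k \ge 1$ we use (T.2) and the identity $L^* = M_z$ in $H^2(X)$ to obtain
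\begin{align*}
0 = \ip{z^k\phi}{\phi}_\K &= \ip{z^k\phi}{\phi}_2 + \sum_{n \ge 1}\ip{u_n}{L^ku_n}_2 \\
&= \ip{z^k\phi}{\phi}_2 + \sum_{n \ge 1}\ip{z^ku_n}{u_n}_2 = \int_\T \zeta^k w(\zeta)\,dm(\zeta).
\end{align*}
Since $w$ is real, all its Fourier coefficients of non-zero index vanish. Thus $w$ equals its mean almost everywhere, and this mean is $\|\phi\|_\K^2 \le \|1\|_\K^2$.
\end{proof}

\subsection{Proof of the density theorem.}
We now apply the lemma to blocks of a Taylor series.

\begin{proof}[Proof of Theorem \ref{toeplitz}]
Choose successively longer partial sums $s_0, s_1, \ldots$ of the Taylor series of $f$ with $\|f - s_n\|_2 \le \epsilon 4^{-n-1}$. Put $p_0 = s_0$ and $p_n = s_n - s_{n-1}$ for $n \ge 1$. Then $f = \sum_{n \ge 0}p_n$ in $H^2(X)$, and
\[ \|p_n\|_2 \le \|f - s_{n-1}\|_2 \le \epsilon 4^{-n}, \qquad n \ge 1. \]
Lemma \ref{extremal}, applied to $q_n = 2^np_n$, gives $\phi \in H^2$ with $\phi(0) = 1$ and
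\[ |\phi|^2 + \sum_{n \ge 1}4^n\|\Tp{\phi}p_n\|_X^2 \le 1 + \epsilon^2\sum_{n \ge 1}4^{-n} \le (1+\epsilon)^2 \quad \text{a.e. on } \T. \]
Hence $\phi \in H^\infty$ and $\|\phi\|_\infty \le 1+\epsilon$. Each $\Tp{\phi}p_n$ is a polynomial by (T.3), so the maximum principle yields
\[ \sup_{z \in \cD}\|(\Tp{\phi}p_n)(z)\|_X \le (1+\epsilon)2^{-n}, \qquad n \ge 1. \]
The series $\sum_{n \ge 0}\Tp{\phi}p_n$ therefore converges uniformly on $\cD$ to a function in $\A(X)$. By (T.1), this function has the same Taylor coefficients as $\Tp{\phi}f$.
\end{proof}

By Proposition \ref{embedding}, the next result contains Theorem \ref{main}.

\begin{thm}\label{general}
If a Hilbert space $\M$ satisfies \eqref{hyp}, then $\M \cap \A(X)$ is dense in $\M$.
\end{thm}

\begin{proof}
Given $f \in \M$, let $\phi_n$ be the function provided by Theorem \ref{toeplitz} for $\epsilon = 1/n$. Then $\Tp{\phi_n}f \in \A(X)$ and $1 = \phi_n(0) \le \|\phi_n\|_\infty \le 1 + 1/n$. By Proposition \ref{calculus}, the functions $\Tp{\phi_n}f$ belong to $\M$ and converge to $f$ in its norm.
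\end{proof}

\section{An application of the density theorem}\label{application}

The reduction of Corollary \ref{beurling} to a vector-valued space is taken from \cite[Section 4.1]{AM19}. The only new input is that Theorem \ref{general} allows $\dim X = \infty$.

\begin{proof}[Proof of Corollary \ref{beurling}]
The operator $M_z$ is bounded on $\h$ by the closed graph theorem, and bounded below because $LM_z$ is the identity. Thus $z\M$ is closed. Let $P$ be the orthogonal projection of $\M$ onto $X = \M \ominus z\M$, and put $Rf = L(f - Pf)$ for $f \in \M$. Since $f - Pf \in z\M$, the operator $R$ maps $\M$ into itself, and
\[ f = Pf + zRf, \qquad \|Pf\|_\h^2 + \|Rf\|_\h^2 \le \|f\|_\h^2. \]
Iterating the inequality, we see that
\[ Uf(\lambda) = \sum_{k \ge 0}\lambda^k PR^kf \]
defines a contraction $U: \M \to H^2(X)$, and clearly $LU = UR$. Iterating the equality gives $f = \sum_{k<N}z^kPR^kf + z^NR^Nf$. Evaluate this at $\lambda \in \D$ and let $N \to \infty$. The last term tends to $0$, because $R$ is a contraction and evaluation at $\lambda$ is bounded. So $f(\lambda)$ is the value at $\lambda$ of the function $Uf(\lambda) \in X$, that is,
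\begin{equation}\label{rep}
f(\lambda) = \sum_{i \in I}\varphi_i(\lambda)u_i(\lambda), \qquad u_i(\lambda) = \ip{Uf(\lambda)}{\varphi_i}_\h.
\end{equation}
In particular $U$ is injective, and $U\M$ with the norm $\|Uf\| = \|f\|_\h$ is a Hilbert space which satisfies \eqref{hyp}. By Theorem \ref{general}, the functions $f$ with $Uf \in \A(X)$ are dense in $\M$. For such $f$, the coefficients in \eqref{rep} form an element of $\A(\ell^2(I))$.
\end{proof}

\end{document}
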